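\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}{Assumption}
\renewcommand{\theassumption}{\Alph{assumption}}
\DeclareMathOperator{\FDP}{FDP}
\DeclareMathOperator{\FDR}{FDR}
\DeclareMathOperator{\TDR}{TDR}
\DeclareMathOperator{\mFDR}{mFDR}
\DeclareMathOperator{\mTDR}{mTDR}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\bias}{bias}
\newcommand{\II}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\Cc}{\mathcal C}\newcommand{\Ee}{\mathcal E}
\newcommand{\Hh}{\mathcal H}\newcommand{\Ll}{\mathcal L}
\newcommand{\Pp}{\mathcal P}\newcommand{\Rr}{\mathcal R}
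\newcommand{\Vv}{\mathcal V}\newcommand{\Xx}{\mathcal X}

\title{Multiple Testing in Nonparametric Hidden Markov Models:\\ Minimax Power under Exact FDR Control}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $N$ hidden states of a two-state Hidden Markov Model (HMM) are to be tested simultaneously, with the transition matrix and both emission laws unknown. The regret of a procedure is the power it loses against the best procedure that knows the parameters and has False Discovery Rate (FDR) at most $t$. We show that the minimax regret is of order $N^{-s/(3s+2d)}$ for $s$-H\"older emission densities on $[0,1]^d$, which is slower than the rate of density estimation. On an alphabet of $K\ge4$ letters it is of order $(K/N)^{1/3}$, up to a logarithm when $K<\log^3N$. One procedure attains these rates without knowing $s$. Its FDR is at most $t$ for every sample size and every parameter, and its regret tends to zero for any two distinct emission laws when the chain is nondegenerate.
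\end{abstract}

\noindent\textbf{Keywords:} hidden Markov models, false discovery rate, true discovery rate, unknown null distribution, minimax regret, adaptation

\section{Introduction}

\subsection{Aim of the Paper}

Let $X_1,\dots,X_N$ be emitted by an unobserved Markov chain $\theta_1,\dots,\theta_N$ on $\{0,1\}$, and consider testing the $N$ hypotheses $\theta_i=0$. \citet{ACG} study the procedure that estimates the posterior null probabilities, or $\ell$-values, nonparametrically and rejects the smallest ones for as long as their average is at most $t$. They prove that its FDR tends to $\min(t,\pi_0)$, where $\pi_0$ is the stationary probability of the null. They also prove that its marginal true discovery rate equals
\begin{equation}\label{eq:marginal}
\sup\{\mTDR(\psi):\mFDR(\psi)\le t\}+o(1).
\end{equation}
These theorems assume supremum norm consistent estimators, a moment bound and an unbounded likelihood ratio. For \eqref{eq:marginal}, the likelihood ratio must also have a continuous and strictly increasing distribution function.

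Both conclusions are limits without a rate, and the competitors in \eqref{eq:marginal} are constrained through the marginal FDR. Section 4.4 of that paper leaves open whether optimality holds for the FDR itself, and whether it holds for discrete data. We study the quantitative form of these questions: \emph{how much power must be lost by not knowing the parameters, if the FDR is to be at most $t$?} Our results are as follows.
\begin{itemize}
\item We find the minimax rate of this loss (Theorems \ref{thm:upper} and \ref{thm:lower}). For H\"older densities it is $N^{-s/(3s+2d)}$, for every smoothness $s$, dimension $d$ and level $t$. It is attained adaptively and with no logarithmic factor. Even on a fixed alphabet of four letters the loss is at least of order $N^{-1/3}$.
\item The procedure attaining these rates needs none of the four assumptions above. Its FDR is at most $t$ for every $N$ (Theorem \ref{thm:fdr}). For arbitrary distinct emission laws, it is asymptotically most powerful among \emph{all} procedures with FDR at most $t$ (Theorem \ref{thm:opt}). The plug-in procedure lacks this last property, even for Gaussian emissions (Proposition \ref{prop:plugin}).
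\end{itemize}

\subsection{Context}

\emph{Multiple testing.} Thresholding $\ell$-values in an HMM goes back to \citet{SC09}. \citet{HR21} showed that the optimal procedures under FDR and marginal FDR constraints differ. \citet{NW23} proved that in the two-group model the difference persists as $N\to\infty$, and that the limiting optimum randomises between two thresholds. They also give an asymptotically optimal data-driven rule and an extension to weak dependence. The randomisation used below is their idea. We know of no earlier minimax rate for the regret against the optimal FDR procedure.

\citet{ZS23} control the FDR in finite samples in HMMs, given the null law or a sample from it. For an unknown null, \citet{PBNR21} propose bootstrap bounds on the false discovery proportion and assess them by simulation. Without Markov structure, an unknown null can make the oracle impossible to imitate \citep{RV19}. Our calibration step is a confidence envelope in the sense of \citet{GW04}, in which a nuisance parameter is removed by maximising over a confidence region, as in \citet{BB94}.

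\emph{Hidden Markov models.} Nonparametric identifiability is due to \citet{GCR16}. \citet{dCGlC17} bound the effect of estimation error on the $\ell$-values, and Lemma \ref{lem:stab} is a variant of their bound. \citet{AGN23} obtain minimax estimation rates for two states, and Lemma \ref{lem:region} uses their inversion of the moments of three consecutive observations. For the related problem of clustering, \citet{GKN23} bound the excess risk by a multiple of $(\log N/N)^{s/(2s+1)}$. Theorem \ref{thm:lower} shows that no such bound holds in our problem.

\subsection{Setting}

Let $\Xx$ be a measurable space whose $\sigma$-field is generated by a refining sequence of finite partitions $\Pp_0,\Pp_1,\dots$. This includes $\mathbb R^d$ and $\mathbb Z$. Let $B_1,B_2,\dots$ list the finite unions of cells, with repetitions allowed. On $[0,1]^d$, $\Pp_j$ consists of the dyadic cubes of side $2^{-j}$. On $\{1,\dots,K\}$, every $\Pp_j$ consists of the singletons, and $B_1=\{1\}$.

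A parameter is $H=(Q,F_0,F_1)$. The chain $\theta$ has transition matrix $Q$ and starts from an invariant law $\pi$. Given $\theta$, the $X_i$ are independent with laws $F_{\theta_i}$. We write $p=Q_{01}$ and $q=Q_{10}$. As neither emission law is known, a convention must say which state is the null. We take it to be the more frequent one:
\[ p\le q \qquad\text{for all parameters considered.}\]
Nothing else is needed for FDR control. For power we use the following.

\begin{assumption}\label{ass}
The entries of $Q$ are positive, $p+q\ne1$, $p<q$ and $F_0\ne F_1$.
\end{assumption}

The parameters satisfying Assumption \ref{ass} form the union over $\delta>0$ of the classes
\[
\Hh(\delta)=\Big\{H:\ \min_{a,b}Q_{ab}\ge\delta,\ \ |1-p-q|\ge\delta,\ \ q-p\ge\delta,\ \ \max_{l\le1/\delta}|F_1(B_l)-F_0(B_l)|\ge\delta\Big\}.
\]
A set $B_l$ attaining the last maximum is called \emph{separating}. When $\Xx=[0,1]^d$, the class $\Hh^s(\delta,M)$ consists of those $H\in\Hh(\delta)$ whose emission laws have Lebesgue densities of $C^s$ norm at most $M$.

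A procedure $\psi$ may be randomised, and we identify it with its rejection set. For $S\subseteq\{1,\dots,N\}$ let $T(S)=\sum_{i\in S}\theta_i$, $V(S)=|S|-T(S)$ and $\FDP(S)=V(S)/(|S|\vee1)$. With $N_1=\sum_i\theta_i$, set
\begin{align*}
\FDR_H(\psi)&=E_H\FDP(\psi), & \TDR_H(\psi)&=E_H[T(\psi)/(N_1\vee1)],\\
\mFDR_H(\psi)&=E_HV(\psi)/E_H|\psi|, & \mTDR_H(\psi)&=E_HT(\psi)/(N\pi_1),
\end{align*}
where $0/0=0$. Fix $t\in(0,1)$. The \emph{regret} of $\vphi$ is
\[
\Rr_N(\vphi,H)=\sup\{\TDR_H(\psi):\FDR_H(\psi)\le t\}-\TDR_H(\vphi),
\]
where $\psi$ is allowed to depend on $H$.

For $Q$ with positive entries and $z\in[0,1]^N$, define a law on $\{0,1\}^N$ by
\[
P_{Q,z}(\theta)\propto\pi_{\theta_1}\prod_{j<N}Q_{\theta_j\theta_{j+1}}\prod_{j\le N}z_j^{1-\theta_j}(1-z_j)^{\theta_j},
\]
and put $\ell_i(Q,z)=P_{Q,z}(\theta_i=0)$. Let $F=F_0+F_1$ and $z^*=dF_0/dF$. The true $\ell$-value $\ell_i=P_H(\theta_i=0\mid X)$ is obtained with $z_j=z^*(X_j)$. Setting $z_j=1/2$ amounts to discarding $X_j$.

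\subsection{Outline of the Paper}

Section \ref{sec:proc} defines the procedure and states the theorems. Section \ref{sec:est} constructs the estimators that it uses. Section \ref{sec:disc} discusses the assumptions and a non-randomised variant. The upper bounds are proved in Section \ref{sec:proofs}, using three lemmas from Appendix \ref{app:aux}. The lower bound is proved in Appendix \ref{app:lower}.

\section{The Calibrated Empirical Bayes Procedure}\label{sec:proc}

\subsection{Definition}

Estimated $\ell$-values are used only to rank the hypotheses. The number of false discoveries along each ranking is then bounded by a method that is valid however poor the ranking is.

If $N<64$ or $tN\le2$, we reject nothing. Otherwise put
\[
u=9\log N,\quad A=\lceil\log^2N\rceil,\quad L=(A+1)u,\quad \eps=20\sqrt{u/N},\quad t'=t-1/N.
\]
Cut $\{1,\dots,N\}$ into two halves after $\lfloor N/2\rfloor$. Throughout, $I$ is either half and $J$ is the other. We write $I^\circ$ for $I$ without its endpoints, and $n=|I^\circ|\ge N/3$.

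\medskip\noindent\emph{Confidence regions.}
For $B\in\{B_1,\dots,B_N\}$ let $Y_i=\II_B(X_i)$. For $y\in\{0,1\}^3$, let $\hat\nu(y)$ be the proportion of $i\in I^\circ$ with $(Y_{i-1},Y_i,Y_{i+1})=y$. Consider triples $\eta=(\nu,Q,\beta)$, where $\nu=(\nu_{ab})$ is a probability on $\{0,1\}^2$, $Q$ is a transition matrix with $p\le q$, and $\beta\in[0,1]^2$. Write $\nu_b=\nu_{0b}+\nu_{1b}$, $\beta_a(1)=\beta_a$ and $\beta_a(0)=1-\beta_a$. The region $\Cc(I,B)$ consists of those $\eta$ for which, for all $a,b,y$,
\begin{equation}\label{eq:region}
\begin{gathered}
|\nu_{01}-\nu_{10}|\le\eps,\qquad |\nu_{ab}-\nu_bQ_{ba}|\le\eps,\\
\Big|\hat\nu(y)-\sum_{a,b,c}\nu_{ab}Q_{bc}\,\beta_a(y_1)\beta_b(y_2)\beta_c(y_3)\Big|\le\eps.
\end{gathered}
\end{equation}
Its target is the point $\eta^*$ made of the empirical law of $(\theta_{i-1},\theta_i)_{i\in I^\circ}$, the true $Q$, and $\beta_a=F_a(B)$.

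\medskip\noindent\emph{Rankings.}
Section \ref{sec:est} supplies at most $N^2$ \emph{candidates} $\gamma$. Each one computes from $X_J$ alone a transition matrix $\hat Q$ with positive entries and a function $\hat z:\Xx\to\{0,1/N,\dots,1\}$. For $i\in I$ let $\hat\ell_i=\ell_i(\hat Q,z)$, where $z_j=\hat z(X_j)$ if $j\in I$ and $|j-i|\le A$, and $z_j=1/2$ otherwise. Doing this for both halves gives the scores
\[
\sigma_i=\lfloor N\hat\ell_i\rfloor/N+i/N^2,\qquad i\le N.
\]
They are distinct, lie in a fixed grid of at most $2N^2$ points, and satisfy $|\sigma_i-\hat\ell_i|\le1/N$. Let $S_{\gamma,k}$ be the set of indices of the $k$ smallest scores, for $0\le k\le N$.

\medskip\noindent\emph{Calibration.}
Fix $\gamma$ and a grid point $\tau$. For $i\in I$, let $R_i$ be the set of values of $X_i$ for which $\sigma_i\le\tau$, the other observations being held fixed. Since $\ell_i(Q,z)$ is nondecreasing in $z_i$, the set $R_i$ is one of
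\begin{equation}\label{eq:sets}
\{x:\hat z(x)<l/N\},\qquad l=0,\dots,N+1.
\end{equation}
Given $B$ and $\eta$, put $\Delta=\beta_1-\beta_0$, $\kappa_b=(\nu_{0b}\beta_0+\nu_{1b}\beta_1)/\nu_b$ and
\[
h=\frac{\beta_1-\II_B}{\Delta},\qquad \tilde h=\frac{\kappa_1-\II_B}{\nu_0(\kappa_1-\kappa_0)},\qquad \Gamma(\eta)=\frac1{|\Delta\,\nu_0(\kappa_1-\kappa_0)|}.
\]
Call $\eta$ degenerate if a denominator vanishes. Define
\begin{align*}
\hat F_0(R)&=\frac1n\sum_{j\in I^\circ}\tilde h(X_{j-1})\II_R(X_j), & \hat V_I(\eta)&=\sum_{i\in I}h(X_i)\hat F_0(R_i),\\
\hat P(R)&=\frac1n\sum_{j\in I^\circ}\II_R(X_j), & U&=\sum_{i\in I}\hat P(R_i).
\end{align*}
At $\eta^*$ and given $\theta$, the variable $h(X_i)$ is unbiased for $1-\theta_i$, in the spirit of the null proportion estimator of \citet{Sto02}, and $\hat F_0$ is unbiased for $F_0$. Let
\begin{equation}\label{eq:Vbar}
\bar V_I=\min_{B\in\{B_1,\dots,B_N\}}\ \min_{\alpha\in\{1/N,\dots,1\}}\ \sup_{\eta\in\Cc(I,B)}\big\{\hat V_I(\eta)+6\Gamma(\eta)(\alpha U+L/\alpha)\big\}.
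\end{equation}
The supremum is read as $+\infty$ if the region is empty or contains a degenerate point. For $k\ge1$, take $\tau$ to be the $k$th smallest score, add the bounds \eqref{eq:Vbar} for the two halves, and truncate the sum to $[0,k]$. Call the result $\bar V_{\gamma,k}$, and set $\bar V_{\gamma,0}=0$. These are functions of finitely many finite-valued statistics, so they are measurable.

\begin{definition}\label{def:proc}
Choose a probability vector $(\mathsf p_{\gamma,k})$ solving the linear programme
\begin{equation}\label{eq:LP}
\text{maximise }\ \sum_{\gamma,k}\mathsf p_{\gamma,k}\frac{k-\bar V_{\gamma,k}}N\qquad\text{subject to }\ \sum_{\gamma,k}\mathsf p_{\gamma,k}\frac{\bar V_{\gamma,k}}{k\vee1}\le t'.
\end{equation}
The procedure $\hat\vphi$ draws $(\gamma,k)$ from $\mathsf p$ and rejects $S_{\gamma,k}$.
\end{definition}

\subsection{Theoretical Guarantees}

\begin{theorem}\label{thm:fdr}
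For every $N$, every $t\in(0,1)$ and every $H$ with $p\le q$, we have $\FDR_H(\hat\vphi)\le t$.
\end{theorem}

This includes chains that mix arbitrarily slowly and parameters that are not identifiable.

\begin{theorem}\label{thm:opt}
Under Assumption \ref{ass}, as $N\to\infty$,
\[\TDR_H(\hat\vphi)=\sup\{\TDR_H(\psi):\FDR_H(\psi)\le t\}+o(1).\]
\end{theorem}

The next two theorems give the size of the $o(1)$ term. Note that $\hat\vphi$ does not depend on $s$, $M$ or $\delta$.

\begin{theorem}\label{thm:upper}
(a) Let $\Xx=[0,1]^d$. For all $s,\delta,M>0$ there is $C=C(t,\delta,s,d,M)$ such that
\[\sup_{H\in\Hh^s(\delta,M)}\Rr_N(\hat\vphi,H)\le CN^{-s/(3s+2d)}.\]
(b) Let $\Xx=\{1,\dots,K\}$. There is $C=C(t,\delta)$ such that
\[\sup_{H\in\Hh(\delta)}\Rr_N(\hat\vphi,H)\le C\Big(\frac{K+\log^3N}N\Big)^{1/3}.\]
\end{theorem}

\begin{theorem}\label{thm:lower}
Fix $t\in(0,1)$, $s>0$ and $d\ge1$. For $\delta$ small enough and $M$ large enough, there is $c>0$ such that the following hold for all large $N$.

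(a) If $\Xx=[0,1]^d$, every $\vphi$ with FDR at most $t$ on $\Hh^s(\delta,M)$ satisfies
\[\sup_{H\in\Hh^s(\delta,M)}\Rr_N(\vphi,H)\ge cN^{-s/(3s+2d)}.\]

(b) If $\Xx=\{1,\dots,K\}$ with $4\le K\le N$, every $\vphi$ with FDR at most $t$ on $\Hh(\delta)$ satisfies
\[\sup_{H\in\Hh(\delta)}\Rr_N(\vphi,H)\ge c(K/N)^{1/3}.\]
Both bounds also hold for procedures that are given $Q$.
\end{theorem}

The lower bound asks for FDR control only on the class. On H\"older classes, therefore, neither adaptation nor validity on the whole model affects the rate.

The exponents have a simple explanation. The oracle may spend its FDR budget on occasional large rejection sets, and otherwise reject a small fraction $r$ of nearly certain signals. The small set adds about $r$ to the power, so it is worth rejecting only if its FDP is $O(r)$. If it is spread over $m$ cells, the null proportion in each cell can be learned to accuracy $(Nr/m)^{-1/2}$. Equating this with $r$ gives $r=(m/N)^{1/3}$. In the H\"older case the null density must vary by $r^2$ within a cell, which allows $m\asymp r^{-2d/s}$. This gives $r\asymp N^{-s/(3s+2d)}$.

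\section{Estimation of the Likelihood Ratio}\label{sec:est}

The loss that governs the regret is the mean excess of the error over a level $\alpha$:
\[
\Ee_\gamma(\alpha)=\max_{J}E_H\int\big(|\hat z-z^*|-\alpha\big)_+\,dF,
\]
where the maximum is over the two halves. Proposition \ref{prop:oracle} will show that $\Ee_\gamma(\alpha)\lesssim\alpha^2$ gives regret $O(\alpha)$, provided $\alpha\ge N^{-1/3}\log N$.

A candidate consists of a set $B\in\{B_1,\dots,B_N\}$ and a smoother. Split $J$ into an initial block $J'$, one index, and a final block $J''$, with both blocks of length at least $N/5$. For $y\in\{0,1\}$ put
\[
\hat G_y=\frac1{|J''|}\sum_{i\in J''}\II\{Y_{i-1}=y\}\,\delta_{X_i},\qquad O_{yb}(\eta)=\sum_a\nu_{ab}\beta_a(y).
\]
The mean of $\hat G_y$ is $G_y=\sum_bO_{yb}(\eta^\circ)F_b$, where
\[\eta^\circ=\big((\pi_aQ_{ab})_{a,b},\,Q,\,(F_a(B))_a\big).\]
The smoother turns $\hat G_y$ into a function $\hat g_y$. Pick $\hat\eta\in\Cc(J,B)$ by any fixed rule and let $\hat Q$ be its transition matrix. Set
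\[(\hat f_0,\hat f_1)^\top=O(\hat\eta)^{-1}(\hat g_0,\hat g_1)^\top,\]
and let $\hat z$ be $(\hat f_0)_+/((\hat f_0)_++(\hat f_1)_+)$ rounded down to a multiple of $1/N$. If the region is empty, $O(\hat\eta)$ is singular or $\hat Q$ has a zero entry, take $\hat Q\equiv1/2$ and $\hat z\equiv0$ instead.

\medskip\noindent\emph{Histograms.} On any $\Xx$ and for $0\le j\le\log_2N$, let $\hat g_y(x)$ be the $\hat G_y$-mass of the cell of $\Pp_j$ containing $x$. No normalisation is needed, since $\hat z$ is a ratio.

\medskip\noindent\emph{Weighted projections.} On $[0,1]^d$ and for $0\le j,D\le\log_2N$, let $\Vv$ be the space of functions that are polynomials of degree at most $D$ on each cell of $\Pp_j$. Let $\tilde f$ be the usual projection density estimator on $\Vv$, computed from $X_{J'}$ in $L^2(dx)$. Put
\[
w=\tilde f_++(2^{jd}/N)^{1/3},\qquad \hat g_y=\sum_e e\int\frac ew\,d\hat G_y,
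\]
where $e$ runs over an orthonormal basis of $\Vv$ in $L^2(dx/w)$. The weight makes the error small where the densities are small. Since $D=0$ gives the histogram candidate, there are at most $N$ smoothers in all.

\begin{proposition}\label{prop:est}
Let $H\in\Hh(\delta)$, let $B$ be separating and let $N\ge N_0$.

(a) Let $\bias_j$ be the $L^1(F)$ distance between $z^*$ and its $F$-average over the cells of $\Pp_j$. For $\alpha\ge C\eps$, the histogram candidate satisfies
\[\Ee_\gamma(\alpha)\le C\big(\bias_j+|\Pp_j|/(N\alpha)\big).\]

(b) If $H\in\Hh^s(\delta,M)$ and $r=N^{-s/(3s+2d)}$, some candidate using $B$ satisfies $\Ee_\gamma(Cr)\le Cr^2$.

The constants $C,N_0$ depend only on $\delta$, and in (b) also on $s,d,M$.
\end{proposition}

\section{Discussion}\label{sec:disc}

\subsection{Applicability of the Results}

\emph{The assumptions.} The last three conditions of Assumption \ref{ass} cannot be dropped. If $p+q=1$ or $F_0=F_1$, the data are i.i.d., so their law also arises from a model with no signal. Any procedure satisfying Theorem \ref{thm:fdr} then makes a rejection with probability at most $t$. Its TDR is at most $t$, while the oracle reaches $\min(1,t/\pi_0)-o(1)$ by rejecting everything or nothing at random. If $p=q$, both labellings are admissible and their FDRs add up to the probability of making a rejection. The TDR is then at most $2t$, however well separated $F_0$ and $F_1$ are.

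\emph{Fixed configurations.} The proof of Theorem \ref{thm:fdr} uses the law of $\theta$ only through \eqref{eq:theta} below. Hence $E[\FDP(\hat\vphi)\mid\theta]\le t$ for every deterministic $\theta$ that satisfies \eqref{eq:theta} on both halves for some $Q$ with $p\le q$.

\emph{Limitations.} For $K<\log^3N$, Theorems \ref{thm:upper}(b) and \ref{thm:lower}(b) differ by a factor of up to $\log N$. As in \citet{ACG}, the power results exclude zeros in $Q$. That paper also allows the null to be labelled through the limit of the likelihood ratio at a known point, which we do not cover. Our numerical constants are chosen for the proofs and are too conservative for moderate $N$.

\subsection{Marginal and Full Optimality}

The optimality \eqref{eq:marginal} does not extend to the FDR, even when the likelihood ratio is unbounded. \citet{NW23} observed this for independent Gaussian data.

\begin{proposition}\label{prop:plugin}
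Let $F_a=\mathcal N(a,1)$ and grant Assumption \ref{ass}. For all small enough $t$, any sequence of procedures whose mTDR equals \eqref{eq:marginal} has regret bounded away from zero for large $N$.
\end{proposition}

The extra power of $\hat\vphi$ comes from letting the FDP vary. A user who wants the realised FDP to be small can restrict \eqref{eq:LP} to point masses. Call the resulting non-randomised procedure $\check\vphi$. Let $\ell^\infty=P_H(\theta_0=0\mid X_i,\ i\in\mathbb Z)$ in the two-sided stationary extension of the model.

\begin{proposition}\label{prop:pure}
For all $N$ and $H$, we have $\FDR_H(\check\vphi)\le t$ and $P_H(\FDP(\check\vphi)>t)\le1/N$. If Assumption \ref{ass} holds and $P_H(\ell^\infty<t)>0$, then both $\check\vphi$ and $\hat\vphi$ have mTDR at least \eqref{eq:marginal}.
\end{proposition}

When the likelihood ratio is essentially unbounded, the last condition holds for every $t$, by Lemma \ref{lem:stab}(a). The power \eqref{eq:marginal} is therefore attainable for discrete data too.

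\section{Proofs}\label{sec:proofs}

\subsection{Proofs: FDR Control}

\begin{lemma}\label{lem:valid}
For every $H$ there is an event $\Omega$ of probability at least $1-1/N$ on which the following hold for all $I,B,\gamma,\tau$ and $\alpha\in\{1/N,\dots,1\}$.
\begin{enumerate}
\item[(a)] $\eta^*\in\Cc(I,B)$.
\item[(b)] $U\le2\sum_{i\in I}F(R_i)+4u$.
\item[(c)] If $\eta^*$ is not degenerate, then $V_I=\sum_{i\in I}(1-\theta_i)\II_{R_i}(X_i)$ satisfies
\[|V_I-\hat V_I(\eta^*)|\le6\Gamma(\eta^*)(\alpha U+L/\alpha).\]
\end{enumerate}
\end{lemma}

\begin{proof}
All quantities are evaluated at $\eta^*$. Let $\nu_{abc}$ be the proportion of $i\in I^\circ$ with $(\theta_{i-1},\theta_i,\theta_{i+1})=(a,b,c)$. The variables
\[\II\{\theta_{i-1}=a,\theta_i=b\}(\II\{\theta_{i+1}=c\}-Q_{bc})\]
are martingale differences with range of length at most one. By the Azuma--Hoeffding inequality, each of the bounds
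\begin{equation}\label{eq:theta}
|\nu_{abc}-\nu_{ab}Q_{bc}|\le\sqrt{u/n},\qquad a,b,c\in\{0,1\},
\end{equation}
fails with probability at most $2e^{-u}$. From now on we condition on a $\theta$ satisfying them.

Upward and downward jumps alternate, so $|\nu_{01}-\nu_{10}|\le1/n$. Also $|\sum_a\nu_{abc}-\nu_{bc}|\le1/n$. Summing \eqref{eq:theta} over $a$ therefore gives $|\nu_{cb}-\nu_bQ_{bc}|\le2\sqrt{u/n}+2/n\le\eps$. Changing one observation changes $n\hat\nu(y)$ by at most $3$. By the bounded differences inequality, $\hat\nu(y)$ is within $3\sqrt{u/n}$ of its mean $\sum\nu_{abc}\beta_a(y_1)\beta_b(y_2)\beta_c(y_3)$, except with probability $2e^{-u}$. Since $11\sqrt{u/n}\le\eps$, this proves (a).

Now condition also on $X_J$, which fixes $\hat Q$ and the sets \eqref{eq:sets}. Put $\bar F=\nu_0F_0+\nu_1F_1$ and $\bar U=\sum_{i\in I}\bar F(R_i)$. We apply Lemma \ref{lem:bern} three times.

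First, for $R$ in \eqref{eq:sets}, apply it to the centred versions of $\II_R(X_j)$, with one class and $\alpha=1/2$. This gives $|\hat P(R)-\bar F(R)|\le\bar F(R)/2+2u/n$. As $|I|\le2n$, we obtain (b) and $\bar U\le2U+8u$.

Second, apply it to the centred versions of $(\kappa_1-Y_{j-1})\II_R(X_j)$, split by the parity of $j$. They are bounded by $1$ and have variance at most $F_{\theta_j}(R)$. The uncentred variables have total mean
\[n\sum_b\nu_b(\kappa_1-\kappa_b)F_b(R)=n\nu_0(\kappa_1-\kappa_0)F_0(R).\]
Hence $|\hat F_0(R)-F_0(R)|\le\Gamma|\Delta|(\alpha\bar F(R)+2u/(\alpha n))$ for all $R$ in \eqref{eq:sets}. Since $|\Delta h|\le1$,
\begin{equation}\label{eq:cal1}
\Big|\hat V_I-\sum_{i\in I}h(X_i)F_0(R_i)\Big|\le\Gamma(\alpha\bar U+4u/\alpha).
\end{equation}

Third, apply it to
\[\xi_i=\tfrac12\Delta\big[(1-\theta_i)\II_{R_i}(X_i)-h(X_i)F_0(R_i)\big],\qquad i\in I,\]
split into residue classes modulo $A+1$. Given the observations outside a class, the sets $R_i$ for $i$ in the class are fixed. The corresponding $\xi_i$ are then independent, centred and bounded by $1$, with variance at most $F_0(R_i)\le\bar F(R_i)/\nu_0$. Since $1/|\Delta\nu_0|\le\Gamma$,
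\begin{equation}\label{eq:cal2}
\Big|V_I-\sum_{i\in I}h(X_i)F_0(R_i)\Big|\le2\Gamma(\alpha\bar U+L/\alpha).
\end{equation}
Adding \eqref{eq:cal1} and \eqref{eq:cal2} gives the bound $\Gamma(6\alpha U+(2L+28u)/\alpha)$. This proves (c), because $L\ge7u$.

There are at most $4N^6$ choices of $(I,B,\gamma,\tau,\alpha)$, so \eqref{eq:cal2} fails for some choice with probability at most $8N^7e^{-u}$. The other exceptional events contribute at most $(16N^5+8N^3+32N+32)e^{-u}$. The total is at most $9N^{-2}\le1/N$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fdr}]
On $\Omega$, every supremum in \eqref{eq:Vbar} is at least $V_I$. Hence
\begin{equation}\label{eq:cover}
V(S_{\gamma,k})\le\bar V_{\gamma,k}\quad\text{for all }\gamma,k,\text{ on }\Omega.
\end{equation}
The constraint in \eqref{eq:LP} gives $E[\FDP(\hat\vphi)\mid X,\theta]\le t'$ on $\Omega$. Thus $\FDR_H(\hat\vphi)\le t'+1/N=t$.
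\end{proof}

\subsection{Proofs: TDR Optimality}

In this subsection $H\in\Hh(\delta)$, the constants $C$ depend only on $(\delta,t)$, and $N\ge N_0(\delta,t)$. We put $\rho=1-\delta^2/4$. Since $T(\psi)\le N_1$ and $\Var N_1\le CN$, every procedure satisfies
\begin{equation}\label{eq:TDRmTDR}
|\TDR_H(\psi)-\mTDR_H(\psi)|\le\frac{E|N_1-N\pi_1|}{N\pi_1}\le CN^{-1/2}.
\end{equation}

We compare both the oracle and our bounds with one deterministic curve. Let $\ell_i^A$ be the true $\ell$-value computed after discarding the $X_j$ with $|j-i|>A$. By Lemma \ref{lem:stab}, $|\ell_i^A-\ell_i|\le C\rho^A\le C/N$. Define
\[
Z(y)=\#\{i:\ell_i^A\le y\},\qquad\bar Z(y)=EZ(y),\qquad\Lambda(k)=\int_0^1(k-\bar Z(y))_+\,dy.
\]
On $[0,N]$ the function $\Lambda$ is convex, nondecreasing and $1$-Lipschitz, with $\Lambda(0)=0$.

\begin{lemma}\label{lem:curve}
Let $\gamma$ be a candidate whose set $B$ is separating, and let $\alpha\in[\eps,1]$. There is a random variable $W\ge0$ with $EW\le C(\Ee_\gamma(\alpha)+L/(N\alpha))$ such that, for all $k\in\{0,\dots,N\}$,
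\begin{align}
\min_{|S|=k}\sum_{i\in S}\ell_i&\ge\Lambda(k)-\alpha k-NW,\label{eq:below}\\
\bar V_{\gamma,k}&\le\Lambda(k)+C\alpha k+NW.\label{eq:above}
\end{align}
\end{lemma}

\begin{proof}
\emph{Step 1: the ordered $\ell$-values.} For integer $k$,
\begin{equation}\label{eq:layer}
\min_{|S|=k}\sum_{i\in S}\ell_i^A=\int_0^1(k-Z(y))_+\,dy.
\end{equation}
The map $x\mapsto(k-x^2)_+$ is $2\sqrt k$-Lipschitz. With $\Xi=\int_0^1(\sqrt{Z}-\sqrt{\bar Z})^2dy$, it follows that
\begin{equation}\label{eq:step1}
\Big|\min_{|S|=k}\sum_{i\in S}\ell_i-\Lambda(k)\Big|\le2\sqrt{k\Xi}+C\le\alpha k+\Xi/\alpha+C.
\end{equation}
The event $\{\ell_i^A\le y\}$ depends only on observations within distance $A$ of $i$. For $j\ge i$, the Markov property bounds the covariance of the indicators at $i$ and $j$ by $P(\ell_i^A\le y)\rho^{(j-i-2A)_+}$. So $\Var Z(y)\le CA\bar Z(y)$. Since $(\sqrt Z-\sqrt{\bar Z})^2\le(Z-\bar Z)^2/\bar Z$, we get $E\Xi\le CA$.

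\emph{Step 2: the ranking.} Put $e_j=|\hat z-z^*|(X_j)$, with $\hat z$ computed from the half not containing $j$. On $\Omega$, Lemma \ref{lem:region} gives $\|\hat Q-Q\|\le C\eps$. By Lemma \ref{lem:stab}, for $i\in I$,
\[
|\sigma_i-\ell_i|\le C\eps+C\sum_{j\in I}\rho^{|i-j|}e_j+C\sum_{j\notin I}\rho^{|i-j|}.
\]
Use $e_j\le\alpha+(e_j-\alpha)_+$ and put $\Xi'=\sum_j(e_j-\alpha)_+$. Every set $S$ of size $k$ then satisfies
\[\sum_{i\in S}|\sigma_i-\ell_i|\le C(\alpha k+\Xi'+1).\]
As $S_{\gamma,k}$ minimises the sum of $k$ scores, on $\Omega$ we have
\begin{equation}\label{eq:step2}
\sum_{i\in S_{\gamma,k}}\ell_i\le\min_{|S|=k}\sum_{i\in S}\ell_i+C(\alpha k+\Xi'+1).
\end{equation}
Given $\theta$ and the other half, $X_j$ has law $F_{\theta_j}\le F$. Hence $E\Xi'\le N\Ee_\gamma(\alpha)$.

\emph{Step 3: the false discoveries.} Condition on $X$ and fix $S$ of size $k$. Reveal $\theta_1,\theta_2,\dots$ in turn. By Lemma \ref{lem:stab}(b), the $j$th increment of the Doob martingale of $V(S)$ is bounded by $\sum_{i\in S,\,i\ge j}\rho^{i-j}$. The squares of these bounds sum to at most $k/(1-\rho)^2$. By Azuma's inequality, with probability at least $1-1/N$, for all $k$,
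\begin{equation}\label{eq:step3}
V(S_{\gamma,k})-\sum_{i\in S_{\gamma,k}}\ell_i\le C\sqrt{ku}\le C(\alpha k+L/\alpha).
\end{equation}

\emph{Step 4: the calibration.} Fix $I$, $\tau$ and a residue class of $I$ modulo $A+1$. Condition on all pairs $(\theta_j,X_j)$ outside the class. The pairs inside it are then independent, and each $\theta_i$ takes either value with probability at least $\delta^2$. So the conditional probability $v_i$ of $\{X_i\in R_i\}$ is at least $\delta^2F(R_i)$. Lemma \ref{lem:bern}, used with parameter $1/2$, gives
\[\sum_{i\in I}v_i\le2\sum_{i\in I}\II_{R_i}(X_i)+4L\]
for all $I$ and $\tau$, with probability at least $1-1/N$. On the intersection of this event with $\Omega$, Lemma \ref{lem:valid}(b) yields $U\le C(k+L)$ when $\tau$ is the $k$th smallest score.

In \eqref{eq:Vbar}, choose the separating set $B$ and a grid value in $[\alpha,2\alpha]$. At $\eta^\circ$ we have $\kappa_1-\kappa_0=(1-p-q)\Delta$, so all denominators are bounded away from zero. By Lemma \ref{lem:region}, on $\Omega$ the quantities $h,\tilde h,\Gamma$ are bounded over $\Cc(I,B)$, and $h,\tilde h$ vary by at most $C\eps$ in supremum norm. Thus $|\hat V_I(\eta)-\hat V_I(\eta^*)|\le C\eps U$ on the region. Lemma \ref{lem:valid}(c) now gives
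\begin{equation}\label{eq:step4}
\bar V_{\gamma,k}\le V(S_{\gamma,k})+C(\alpha k+L/\alpha).
\end{equation}

Let $W=C(\Xi'+(\Xi+L)/\alpha)/N$, increased by $1$ on the event that $\Omega$ or one of the events in Steps 3 and 4 fails. That event has probability at most $3/N$, and on it \eqref{eq:above} holds because $\bar V_{\gamma,k}\le N$. The remaining claims follow from \eqref{eq:step1}--\eqref{eq:step4}.
\end{proof}

\begin{proposition}\label{prop:oracle}
In the setting of Lemma \ref{lem:curve},
\[\Rr_N(\hat\vphi,H)\le C\Big(\alpha+\sqrt{\Ee_\gamma(\alpha)+L/(N\alpha)}\Big).\]
\end{proposition}

\begin{proof}
For $\mu\in[0,2/t]$ put
\[
\Phi(\mu)=\max_{k\in\{0,\dots,N\}}\Big\{\frac{k-\Lambda(k)}N-\mu\frac{\Lambda(k)}{k\vee1}\Big\}\ge0,\qquad\Phi^*=\min_{\mu\in[0,2/t]}\{\mu t+\Phi(\mu)\}.
\]
Every set $S$ satisfies
\[
\frac1N\sum_{i\in S}(1-\ell_i)-\frac\mu{|S|\vee1}\sum_{i\in S}\ell_i\le\Phi(\mu)+C(\alpha+\sqrt W).
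\]
Indeed, if $|S|\le N\sqrt W$, the left side is at most $\sqrt W$. Otherwise both $W$ and $NW/|S|$ are at most $\sqrt W$, and we use \eqref{eq:below}. For $S=\psi$, the left side has expectation $ET(\psi)/N-\mu\FDR_H(\psi)$. Hence
\begin{equation}\label{eq:oracleUB}
\FDR_H(\psi)\le t\quad\Longrightarrow\quad ET(\psi)/N\le\Phi^*+C(\alpha+E\sqrt W).
\end{equation}

Let $\hat\Phi$ be the value of the programme \eqref{eq:LP}. By linear programming duality, there is a random $\hat\mu\ge0$ with
\[
\hat\Phi=\hat\mu t'+\max_{\gamma',k}\Big\{\frac{k-\bar V_{\gamma',k}}N-\hat\mu\frac{\bar V_{\gamma',k}}{k\vee1}\Big\}.
\]
The maximum is nonnegative and $\hat\Phi\le1$, so $\hat\mu\le1/t'\le2/t$. Let $k$ attain $\Phi(\hat\mu)$. If $k\le N\sqrt W$, then $\Phi(\hat\mu)\le\sqrt W$. Otherwise we apply \eqref{eq:above} to $(\gamma,k)$. In both cases the maximum is at least $\Phi(\hat\mu)-C(\alpha+\sqrt W)$. Since $t-t'\le\alpha$,
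\[\hat\Phi\ge\Phi^*-C(\alpha+\sqrt W).\]
By \eqref{eq:cover}, $ET(\hat\vphi)/N\ge E\hat\Phi-1/N$. Combine this with \eqref{eq:oracleUB}, \eqref{eq:TDRmTDR} and $E\sqrt W\le\sqrt{EW}$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:opt} and \ref{thm:upper}]
We insert Proposition \ref{prop:est} into Proposition \ref{prop:oracle}. For fixed $j$ and $\alpha$, this gives $\limsup_N\Rr_N(\hat\vphi,H)\le C(\alpha+\sqrt{\bias_j})$. Martingale convergence gives $\bias_j\to0$, and the regret is nonnegative by Theorem \ref{thm:fdr}. This proves Theorem \ref{thm:opt}.

For Theorem \ref{thm:upper}, the bounds are trivial if $N<N_0$ or if the $\alpha$ chosen below exceeds $1$. Recall that $L\asymp\log^3N$. In (a), take $\alpha=CN^{-s/(3s+2d)}$. Then $\Ee_\gamma(\alpha)\le C\alpha^2$, and $L/(N\alpha)\le C\alpha^2$ because $s/(3s+2d)<1/3$. In (b), we have $\bias_0=0$, and we take $\alpha=((K+L)/N)^{1/3}$.
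\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:plugin}]
Let $t\le1/2$ and $\mFDR_H(\psi)\le t$, so that $EV(\psi)\le2tET(\psi)$. By Lemma \ref{lem:stab}(a), $(1-\ell_i)/\ell_i\le Ce^{X_i}$. H\"older's inequality gives
\[
(ET(\psi))^3\le(EV(\psi))^2\sum_iE\frac{(1-\ell_i)^3}{\ell_i^2}\le CNt^2(ET(\psi))^2.
\]
So the supremum in \eqref{eq:marginal} is at most $Ct^2$. Rejecting everything with probability $t$, and otherwise nothing, has FDR at most $t$ and TDR tending to $t$. By \eqref{eq:TDRmTDR}, the regret is at least $t-Ct^2-o(1)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:pure}]
The error bounds follow from \eqref{eq:cover}. For the power, choose $\gamma$ and $\alpha$ depending on $N$ so that $\alpha\to0$ and $EW\to0$ in Lemma \ref{lem:curve}. This is possible by Proposition \ref{prop:est}(a). Take $y<t$ with $P_H(\ell^\infty<y)>0$. By stationarity and martingale convergence, $\bar Z(y)\ge cN$ for some $c>0$ and all large $N$. Hence $\Lambda(cN)\le ycN$.

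Let $\mFDR_H(\psi)\le t$ and $\bar k=E|\psi|$. By \eqref{eq:layer} and Jensen's inequality,
\[\Lambda(\bar k)\le EV(\psi)+C\le t\bar k+C.\]
Fix $\zeta\in(0,1)$ and let $k=\lfloor(1-\zeta)\bar k+\zeta cN\rfloor$. The properties of $\Lambda$ give
\[
\Lambda(k)\le tk-\zeta c(t-y)N+C,\qquad k-\Lambda(k)\ge ET(\psi)-\zeta N-C.
\]
By \eqref{eq:above}, with probability tending to one the point mass at $(\gamma,k)$ is feasible in \eqref{eq:LP} and has value at least $ET(\psi)/N-2\zeta$. This holds uniformly in $\psi$. Apply \eqref{eq:cover} and let $\zeta\to0$.
\end{proof}

\subsection{Proofs: Estimation of the Likelihood Ratio}

\begin{proof}[Proof of Proposition \ref{prop:est}]
Let $f_a$ and $g_y$ be the densities of $F_a$ and $G_y$, and let $f=f_0+f_1$. In (b), the dominating measure is Lebesgue measure. In (a) it is $F$, and we divide $\hat g_y$ by the $F$-mass of the cell, which leaves $\hat z$ unchanged. Before rounding,
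\[(\hat z-z^*)f=(1-\hat z)\big((\hat f_0)_+-f_0\big)-\hat z\big((\hat f_1)_+-f_1\big).\]
The determinant $\det O(\eta^\circ)=\pi_0\pi_1(1-p-q)\Delta$ is bounded away from zero. On $\Omega$, Lemma \ref{lem:region} therefore gives
\begin{equation}\label{eq:zerr}
|\hat z-z^*|f\le C\sum_y|\hat g_y-g_y|+C\eps f.
\end{equation}
Events of probability $O(1/N)$ contribute $O(1/N)$ to $\Ee_\gamma$, and can be ignored.

We claim that for any function $e$, possibly depending on $X_{J'}$,
\begin{equation}\label{eq:var}
E\Big[\Big(\int e\,d(\hat G_y-G_y)\Big)^2\Bigm|X_{J'}\Big]\le\frac CN\int e^2\,dF.
\end{equation}
Conditioning on $X_{J'}$ affects the later observations only through the law of the first state after $J'$. Their conditional law thus has density at most $1/\delta$ with respect to the stationary one. So it suffices to treat a fixed $e$ under the stationary law. The terms $\II\{Y_{i-1}=y\}e(X_i)$ have second moment at most $\int e^2dF$. Terms at distance at least two are independent given $\theta$. Their conditional means are functions of $(\theta_{i-1},\theta_i)$ bounded by $(\int e^2dF)^{1/2}$, so their covariances decay geometrically. This proves \eqref{eq:var}.

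(a) Here $f=1$, and $g_y$ is affine in $z^*$ with slope at most $1$ in absolute value. Hence $\int|E\hat g_y-g_y|\,dF\le\bias_j$. Applying \eqref{eq:var} to the indicators of the cells gives $E\int(\hat g_y-E\hat g_y)^2dF\le C|\Pp_j|/N$. Conclude with \eqref{eq:zerr} and the inequality $(x-\alpha/2)_+\le x^2/\alpha$.

(b) Take $D=\lfloor s\rfloor$ and $2^j\asymp N^{2/(3s+2d)}$. Then $2^{-js}\asymp r^2$ and $\dim\Vv\asymp2^{jd}\asymp Nr^3$. By Taylor's theorem, any function of bounded $C^s$ norm is within $Cr^2$ of $\Vv$ in supremum norm.

We first control the weight. Let $\bar f=|J'|^{-1}\sum_{i\in J'}f_{\theta_i}$. By Chebyshev's inequality, $\delta f/2\le\bar f\le f$ with probability $1-O(1/N)$. Given $\theta$, the mean of $\tilde f$ is the $L^2(dx)$ projection of $\bar f$ on $\Vv$. This projection is bounded in supremum norm uniformly in $j$, so the mean is within $Cr^2$ of $\bar f$.

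The space $\Vv$ has an $L^2(dx)$-orthonormal basis of functions that are supported on single cells and bounded by $C2^{jd/2}$. Their second moments under $F_a$ are at most $M$. Bernstein's inequality for each coefficient, given $\theta$, shows that with probability $1-O(1/N)$,
\[\|\tilde f-\bar f\|_\infty\le C\big(r^2+\sqrt{r^3\log N}+r^3\log N\big)=o(r).\]
Thus, with probability $1-O(1/N)$,
\[C^{-1}(f+r)\le w\le C(f+r).\]

Condition on a value of $X_{J'}$ for which this holds, and let $\Pi$ be the projection on $\Vv$ in $L^2(dx/w)$. Then $\int(\Pi g_y-g_y)^2/w\le Cr^4/r$. By \eqref{eq:var},
\[
E\Big[\int\frac{(\hat g_y-\Pi g_y)^2}w\Bigm|X_{J'}\Big]\le\frac CN\sum_e\int\frac{e^2f}{w^2}\le\frac{C\dim\Vv}N\le Cr^3.
\]
Finally,
\[|\hat g_y-g_y|\le rw+\frac{(\hat g_y-g_y)^2}{rw}\le Crf+Cr^2+\frac{(\hat g_y-g_y)^2}{rw}.\]
Since $\eps\le Cr$, inserting this in \eqref{eq:zerr} gives, for $C'$ large,
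\[(|\hat z-z^*|-C'r)_+f\le Cr^2+C\sum_y\frac{(\hat g_y-g_y)^2}{rw}.\]
The right side has expected integral $O(r^2)$.
\end{proof}

\appendix

\section{Auxiliary Results}\label{app:aux}

\begin{lemma}\label{lem:bern}
Let finitely many variables $\xi_i$ be split into $m$ classes. Suppose that each class has a $\sigma$-field given which its members are independent, centred and bounded by $1$, with variances at most $v_i$, where $v_i$ is measurable for that $\sigma$-field. Then for $\alpha\in(0,1]$,
\[P\Big(\Big|\sum_i\xi_i\Big|>\alpha\sum_iv_i+mu/\alpha\Big)\le2me^{-u}.\]
\end{lemma}

\begin{proof}
Since $e^x\le1+x+x^2$ for $|x|\le1$, the conditional mean of $e^{\pm\alpha\xi_i}$ is at most $e^{\alpha^2v_i}$. Apply Markov's inequality in each class and add the results.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $Q,Q'$ have entries at least $\delta/2$, and let $\rho=1-\delta^2/4$.
\begin{enumerate}
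\item[(a)] The odds of $\theta_j=0$ under $P_{Q,z}$ equal $z_j/(1-z_j)$ times a factor in $[\delta^2/4,4/\delta^2]$.
\item[(b)] $P_{Q,z}$ is the law of a Markov chain. In either time direction, its transition matrices have Dobrushin coefficient at most $\rho$.
\item[(c)] For some $C=C(\delta)$ and all $z,z'\in[0,1]^N$,
\[|\ell_i(Q,z)-\ell_i(Q',z')|\le C\|Q-Q'\|+C\sum_j\rho^{|i-j|}|z_j-z_j'|.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Changing $\theta_j$ alters at most two factors coming from $\pi$ and $Q$, and each lies in $[\delta/2,1]$. This gives (a).

The product form makes $P_{Q,z}$ Markov. Its transition from $a$ to $b$ is proportional to $Q_{ab}$ times a factor not depending on $a$. So each row is at least $\delta^2/4$ times the other. A stationary two-state chain is reversible, so the same holds backwards. This gives (b).

For (c), by continuity we may take $z,z'\in(0,1)^N$. In this proof, write $\ell_j=\ell_j(Q,z)$. By (b) and then (a),
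\[
\Big|\frac{\partial\ell_i}{\partial z_j}\Big|=\frac{|\Cov_{Q,z}(\theta_i,\theta_j)|}{z_j(1-z_j)}\le\rho^{|i-j|}\frac{\ell_j(1-\ell_j)}{z_j(1-z_j)}\le C\rho^{|i-j|}.
\]
The derivative in $p$ is the covariance of $1-\theta_i$ with $\partial_p\log\pi_{\theta_1}+\sum_j\partial_p\log Q_{\theta_j\theta_{j+1}}$. Each term is bounded, so by (b) the covariance is at most $C\sum_j\rho^{|i-j|}\le C'$ in absolute value. The same holds for $q$. Integrate along the segment from $(Q,z)$ to $(Q',z')$.
\end{proof}

\begin{lemma}\label{lem:region}
Let $H\in\Hh(\delta)$, let $B$ be separating and let $N\ge N_0(\delta)$. If $\eta^*\in\Cc(I,B)$, then every $\eta\in\Cc(I,B)$ satisfies $\|\eta-\eta^\circ\|\le C(\delta)\eps$.
\end{lemma}

\begin{proof}
Let $\eta=(\nu,Q,\beta)\in\Cc(I,B)$, and mark true values with $^\circ$. By \eqref{eq:region}, $|\nu_0p-\nu_1q|\le3\eps$. With $\lambda=1-p-q$, this says that $Q$ is entrywise within $3\eps$ of
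\[Q'_{bc}=\lambda\II\{b=c\}+(1-\lambda)\nu_c.\]
Hence $\hat\nu$ is within $O(\eps)$ of the signed measure of total mass one given by
\[y\mapsto\sum_{a,b,c}\nu_bQ'_{ba}Q'_{bc}\,\beta_a(y_1)\beta_b(y_2)\beta_c(y_3).\]
Under this measure each coordinate has mean $\bar\beta=\nu_0\beta_0+\nu_1\beta_1$. Also $\sum_cQ'_{bc}(\beta_c-\bar\beta)=\lambda(\beta_b-\bar\beta)$. So the centred product moments of the coordinates $(1,2)$, $(1,3)$ and $(1,2,3)$ are
\[
c_1=\lambda\nu_0\nu_1\Delta^2,\qquad c_2=\lambda^2\nu_0\nu_1\Delta^2,\qquad c_3=\lambda^2\nu_0\nu_1(\nu_0-\nu_1)\Delta^3.
\]
These moments are polynomials in the measure. Thus $(\bar\beta,c_1,c_2,c_3)$ varies by $O(\eps)$ over the region.

At $\eta^*$ we have $(p^\circ+q^\circ)|\nu_0-\pi_0|\le3\eps$. It follows that throughout the region, $(\bar\beta,c_1,c_2,c_3)$ is within $O(\eps)$ of its value at $\eta^\circ$. There $|c_1|$ and $c_2$ are bounded below in terms of $\delta$. The formulas
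\[
\lambda=\frac{c_2}{c_1},\qquad\Delta(\nu_0-\nu_1)=\frac{c_3}{c_2},\qquad\Delta^2=\Big(\frac{c_3}{c_2}\Big)^2+\frac{4c_1^2}{c_2}
\]
then show that $\lambda=\lambda^\circ+O(\eps)$ and $(\Delta,\nu_0-\nu_1)=\pm(\Delta^\circ,\pi_0-\pi_1)+O(\eps)$. Consequently
\[q-p=(1-\lambda)(\nu_0-\nu_1)+O(\eps)=\pm(q^\circ-p^\circ)+O(\eps).\]
Since $q\ge p$ and $q^\circ-p^\circ\ge\delta$, the sign is positive for large $N$. This determines $\nu_0,\lambda,\Delta,\bar\beta$ to within $O(\eps)$. It therefore determines $\beta$, $Q$ and $\nu_{ab}=\nu_bQ_{ba}+O(\eps)$ to the same accuracy.
\end{proof}

\section{Proof of the Lower Bound}\label{app:lower}

We prove both parts of Theorem \ref{thm:lower} with a hypercube of parameters, as in Assouad's method \citep[Chapter 2]{Tsy09}.

\medskip\noindent\emph{Parameters.}
Fix $\pi_0\in(\max(t,1/2),1)$ and put
\[\pi_1=1-\pi_0,\qquad\mu=\pi_1/\pi_0<1,\qquad\xi=\pi_1/6,\qquad K_0=32/(\mu\xi).\]
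Let $Q_{ab}=\zeta\II\{a=b\}+(1-\zeta)\pi_b$, where $\zeta>0$ is small depending on $\pi_0$. For an integer $m\le N$ specified below, put $r=c(m/N)^{1/3}$. The constant $c$ is chosen last, and is small enough that $r\le\zeta$ and $K_0r\le1$. Constants $C$ do not depend on $c$.

In case (a), take $2^j\asymp N^{2/(3s+2d)}$ with $j\ge3$, and $m=2^{jd}/8$. The slab $\{x_1\ge3/4\}$ consists of $2m$ cells of $\Pp_j$, each of volume $1/(8m)$. Group them in pairs $(D_{l,0},D_{l,1})$, $l\le m$. We use the following smooth functions.
\begin{itemize}
\item $v_0$ and $v_1$ are probability densities supported in $\{0<x_1<1/4\}$ and $\{1/4<x_1<1/2\}$ respectively.
\item $\chi$ takes values in $[0,1]$, is supported in $\{x_1>1/2\}$ and equals $1$ on the slab.
\item $\chi_{l,a}$ is a rescaled copy of a fixed bump with values in $[0,1]$. It is supported in the interior of $D_{l,a}$ and equals $1$ on at least half of that cell.
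\end{itemize}
In case (b), take $m=\lfloor K/2\rfloor-1\ge K/5$. Let $v_0,v_1$ be the point masses at the letters $1,2$. Use $2m$ further letters as the cells $D_{l,a}$, each with reference mass $1/(8m)$. Let $\chi_{l,a}$ be their indicators and $\chi$ the sum of these.

For $\omega\in\{0,1\}^m$, let $H_\omega$ have transition matrix $Q$ and emission densities
\begin{align*}
f_0^\omega&=a_0\big[(\tfrac12+\zeta)v_0+(\tfrac12-\zeta)v_1\big]+K_0r^2\Big(\chi-\sum_l\chi_{l,\omega_l}\Big),\\
f_1&=a_1\big[(\tfrac12-\zeta)v_0+(\tfrac12+\zeta)v_1\big]+r\chi.
\end{align*}
The normalising constants $a_0,a_1$ lie in $[1-r,1]$ and do not depend on $\omega$. The two laws differ by at least $\zeta$ on $\{x_1<1/4\}$, or on $\{1\}$. So $H_\omega\in\Hh(\delta)$ for a fixed small $\delta$. In case (a), $r\asymp cN^{-s/(3s+2d)}$ and $K_0r^22^{js}\le1$ for small $c$. So $H_\omega\in\Hh^s(\delta,M)$ for a fixed $M$.

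\medskip\noindent\emph{An oracle procedure.}
With probability $t/\pi_0$, reject everything. Otherwise reject the observations at which some $\chi_{l,\omega_l}$ equals $1$. That set has $F_0$-mass zero and $F_1$-mass at least $r/16$. This procedure $\psi_\omega$ has FDR exactly $t$, and
\begin{equation}\label{eq:LBoracle}
E_\omega T(\psi_\omega)/N\ge\mu t+(1-t/\pi_0)\pi_1r/16.
\end{equation}

\medskip\noindent\emph{Few pairs can be resolved.}
Let $\omega,\omega'$ differ only at $l$. Consider the hybrid model with null density $f_0^\omega$ at even times and $f_0^{\omega'}$ at odd times. To compare it with $H_\omega$, reveal the states at even times. These states and the even observations have the same law in both models. Given them, the odd observations are independent. Each has a mixture density with the same weights in both models, and the weight on $f_1$ is at least $\delta^2$. Bounding each Kullback--Leibler divergence by the $\chi^2$ divergence, the total is at most
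\[
N\int\frac{(f_0^\omega-f_0^{\omega'})^2}{\delta^2f_1}\le\frac{NK_0^2r^3}{4\delta^2m}\le Cc^3.
\]
Revealing the odd states compares the hybrid with $H_{\omega'}$ in the same way. By Pinsker's inequality, the laws of $X$ under $H_\omega$ and $H_{\omega'}$ are within $Cc^{3/2}$ in total variation.

Now draw $\omega$ uniformly, and write $P,E$ for the joint law. Call pair $l$ \emph{resolved} if $P(\omega_l=0\mid X)\notin[1/4,3/4]$. The mean of $|2P(\omega_l=0\mid X)-1|$ is the total variation distance between the laws of $X$ given $\omega_l=0$ and given $\omega_l=1$. So each pair is resolved with probability at most $Cc^{3/2}$.

Let $n_l$ count the observations in pair $l$. Given $(\omega,\theta)$, it is a sum of independent indicators with means at most $r/m$. Since $Nr/m\ge c$, we have $En_l^2\le(2/c)(Nr/m)^2$. By the Cauchy--Schwarz inequality, the number $n_{\rm res}$ of observations in resolved pairs satisfies
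\begin{equation}\label{eq:nres}
En_{\rm res}\le Cc^{1/4}Nr.
\end{equation}

\medskip\noindent\emph{Posterior probabilities.}
Call $X_i$ \emph{rare} if $\chi(X_i)>0$. Under $H_\omega$, the posterior odds of $\theta_i=0$ are
\[\frac{\pi_0}{\pi_1}\cdot\frac{f_0^\omega(X_i)}{f_1(X_i)}\cdot(1+O(\zeta)),\]
by reversibility and because $Q_{0b}/Q_{1b}=1+O(\zeta)$. The density ratio is $1+O(\zeta)$ at observations that are not rare. At rare ones it is at most $K_0r\le1$, and it equals $K_0r$ outside $\bigcup_lD_{l,\omega_l}$.

Let $\bar\ell_i=P(\theta_i=0\mid X)$, which averages the $\ell$-values over the posterior of $\omega$. For $\zeta$ small enough, we obtain
\begin{itemize}
\item $\bar\ell_i\le\pi_0+\xi$ for every $i$;
\item $\bar\ell_i\ge\pi_0-\xi$ if $X_i$ is not rare;
\item $\bar\ell_i\ge K_0r/8$ if $X_i$ is not in a resolved pair.
\end{itemize}
For the last claim, a rare observation outside the resolved pairs avoids $\bigcup_lD_{l,\omega_l}$ with posterior probability at least $1/4$. Its $\ell$-value is then at least $K_0r/2$.

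\medskip\noindent\emph{The value of a rejection set.}
Let $S$ be nonempty, let $x=|S|/N$, and let $a$ be the average of $\bar\ell_i$ over $S$. Put $\Ll(S)=x(1-a)-\mu a$, and $\Ll(\emptyset)=0$. Let $\Upsilon=|N^{-1}\sum_i\bar\ell_i-\pi_0|$. By Jensen's inequality,
\[E\Upsilon\le E|N_1/N-\pi_1|\le CN^{-1/2}.\]
By Chebyshev's inequality given $(\omega,\theta)$, at most $2rN$ observations are rare, except with probability $1/(rN)$. On this event we distinguish three cases.

If $x\ge1/2$, the upper bound on $\bar\ell_i$ outside $S$ gives $xa\ge x\pi_0-\Upsilon-(1-x)\xi$. Therefore
\[\Ll(S)\le-(1-x)\pi_1+(1+\mu/x)\big(\Upsilon+(1-x)\xi\big)\le3\Upsilon.\]

If $2r/\xi\le x<1/2$, at most a fraction $\xi$ of $S$ is rare, so $a\ge\pi_0-2\xi$. Therefore
\[\Ll(S)\le(1-a)/2-\mu a\le-\pi_1/2+3\xi=0.\]

If $x<2r/\xi$, there are two possibilities. When $|S|\le2n_{\rm res}$, we have $\Ll(S)\le2n_{\rm res}/N$. Otherwise $a\ge K_0r/16$, and $\Ll(S)\le2r/\xi-\mu K_0r/16=0$.

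\medskip\noindent\emph{Conclusion.}
Let $\vphi$ have FDR at most $t$ under every $H_\omega$. We have $E\Ll(\vphi)=ET(\vphi)/N-\mu E\FDP(\vphi)$, and always $\Ll\le1$. The three cases and \eqref{eq:nres} give
\[
ET(\vphi)/N\le\mu t+Cc^{1/4}r+CN^{-1/2}+1/(rN).
\]
Choose $c$ so that $Cc^{1/4}\le(1-t/\pi_0)\pi_1/32$. Since $r\ge cN^{-1/3}$, the last two terms are $o(r)$, uniformly in $m$. Comparing with \eqref{eq:LBoracle} and using \eqref{eq:TDRmTDR}, the average of $\Rr_N(\vphi,H_\omega)$ over $\omega$ is at least a positive constant times $r$ for large $N$. This proves (a) and (b). All the $H_\omega$ share the same $Q$, which gives the last statement of the theorem. \qed

\end{document}
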